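\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Operator monotone functions of accretive operators]{Sharp bounds for operator monotone functions of accretive operators and their adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kato's comparison between the fractional powers of a maximal accretive operator $A$ and those of its adjoint is extended to operator monotone functions $f$, with the best constant. The least $K$ such that $\|f(A^*)x\|\le K\|f(A)x\|$ for all $A$ is identified with the norm of the Riesz projection for the weight $|f(it)|^2$. For $f(z)=z^\theta$ it equals $1/\cos\pi\theta$. The functions for which $f(A)$ and $f(A^*)$ always have the same domain are characterized, and the square root problem for $n\times n$ accretive matrices is shown to have the exact constant $\cot(\pi/4n)$. Finally, the L\"owner--Heinz inequality is proved for all operator monotone functions of accretive operators, with the optimal constant $2$.
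\end{abstract}
\maketitle

\section{Introduction}

The work of L\"owner \cite{Low} and Heinz \cite{Heinz} describes how inequalities between positive operators pass to functions of them. The generators of contraction semigroups are seldom self-adjoint, and in two papers of 1961 Kato carried the case of fractional powers over to maximal accretive operators. In \cite{Kato1} he proved that $A^\theta$ and $A^{*\theta}$ have the same domain for $0\le\theta<1/2$, and that
\begin{equation}\label{eq:kato}
\|A^{*\theta}x\|\le \tan\frac{\pi(1+2\theta)}{4}\,\|A^\theta x\|.
\end{equation}
In \cite{Kato2} he proved that $\|Bx\|\le\|Ax\|$ for all $x$ in the domain of $A$ implies
\begin{equation}\label{eq:heinz}
\|B^\theta x\|\le e^{\pi^2\theta(1-\theta)/2}\|A^\theta x\|,\quad 0\le\theta\le1,
\end{equation}
adding that he did not know whether this constant is optimal. Both estimates have become standard tools for evolution equations. See \cite{AA} for an application of \eqref{eq:kato} to maximal regularity, and \cite{Roi} for a Banach space version of \eqref{eq:heinz}.

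The exponent $1/2$, missing from \eqref{eq:kato}, has a long history of its own. Lions \cite{Lions} observed that differentiation on a half-line is a counterexample, and McIntosh \cite{McI} found one whose numerical range lies in a sector. For elliptic operators in divergence form on $\R^n$ the two square roots do have the same domain \cite{AHLMT}. Recent work on the abstract problem includes \cite{Arl} and \cite{CK}.

Three questions are left by this theory. What is the best constant in \eqref{eq:kato}? For which functions of L\"owner's class do Kato's two theorems hold? How large can the failure at $\theta=1/2$ be in a space of given dimension? We know of no earlier answer to them, and we settle all three. The first turns out to be equivalent to a problem of prediction theory, that of finding the angle between past and future in the sense of Helson and Szeg\H{o} \cite{HS}.

Section \ref{sec:prelim} collects what we need about the class $\M$ of positive operator monotone functions on $(0,\infty)$, and reduces our estimates to bounded operators.

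In Section \ref{sec:angle} we attach to $f\in\M$ the norm $K(f)\in[1,\infty]$ of the Riesz projection on $L^2(\R,|f(it)|^2dt)$, and prove our main result.

{
\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
Let $f\in\M$. If $K(f)<\infty$, then every maximal accretive operator $A$ satisfies $\dom f(A)=\dom f(A^*)$ and
\begin{equation*}
\|f(A^*)x\|\le K(f)\|f(A)x\|,\quad x\in\dom f(A).
\end{equation*}
Whether or not $K(f)$ is finite, no smaller constant is valid for all accretive matrices.
\end{theorem}
\addtocounter{theorem}{-1}
}

It follows that the best constant in \eqref{eq:kato} is $1/\cos\pi\theta$ (Corollary \ref{cor:power}). Kato's constant exceeds it by $\tan\pi\theta$.

Section \ref{sec:critical} concerns the critical exponent. We show that $f(A)$ and $f(A^*)$ always have the same domain if and only if $f(s)/f(t)\le c(s/t)^\theta$ for $s\ge t\ge1$, with some $\theta<1/2$. The condition stays necessary when the numerical range of $A$ is confined to an arbitrarily thin sector (Corollary \ref{cor:domain}). For the square root itself we obtain the following.

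{
\renewcommand{\thetheorem}{\ref{thm:cot}}
\begin{theorem}
Every accretive $n\times n$ matrix $A$ satisfies
\begin{equation*}
\|A^{*1/2}x\|\le\cot\frac{\pi}{4n}\,\|A^{1/2}x\|,\quad x\in\C^n,
\end{equation*}
and the constant is best possible for every $n$.
\end{theorem}
\addtocounter{theorem}{-1}
}

Kato's second theorem needs no growth restriction. In Section \ref{sec:heinz} we compare $f(A)$ with a function of $|A|=(A^*A)^{1/2}$ and arrive at a bound which is uniform over all of $\M$. Comparisons of this type with unspecified constants can be approached through quadratic estimates, as in \cite{AMN}. Our argument uses an even reflection instead, and yields the exact constant.

{
\renewcommand{\thetheorem}{\ref{thm:lowner}}
\begin{theorem}
Let $A$ and $B$ be maximal accretive operators in Hilbert spaces $\mathcal H$ and $\mathcal K$. Let $T:\mathcal H\to\mathcal K$ be a contraction such that $T\dom A\subset\dom B$ and $\|BTx\|\le\|Ax\|$ on $\dom A$. Then for every $f\in\M$ we have $T\dom f(A)\subset\dom f(B)$ and
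\begin{equation*}
\|f(B)Tx\|\le2\|f(A)x\|,\quad x\in\dom f(A).
\end{equation*}
The constant $2$ cannot be lowered, even when $T=I$.
\end{theorem}
\addtocounter{theorem}{-1}
}

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are complex. An operator $A$ is \emph{accretive} if $\re\langle Ax,x\rangle\ge0$ on $\dom A$. It is \emph{maximal accretive} if it is also closed and densely defined, with $A+1$ surjective. In that case $A^*$ is maximal accretive too, and
\begin{equation}\label{eq:res}
\|s(A+s)^{-1}\|\le1,\quad\|A(A+s)^{-1}\|\le1,\quad s>0.
\end{equation}
We call $A$ \emph{strictly accretive} if it is bounded and $A+A^*\ge\varepsilon I$ for some $\varepsilon>0$. Its spectrum is then a compact subset of the open right half-plane $\C_+$, and $A^*$ and $A^{-1}$ are strictly accretive. For $0<\alpha\le\pi/2$ we write $\Sigma_\alpha=\{z\ne0:|\arg z|<\alpha\}$.

By L\"owner's theorem, $\M$ consists of the non-zero functions
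\begin{equation}\label{eq:rep}
f(z)=a+bz+\int_{(0,\infty)}\frac{z}{z+s}\,d\rho(s),
\end{equation}
where $a,b\ge0$ and $\rho$ is a positive measure with $\int(1+s)^{-1}d\rho(s)<\infty$. They are also known as complete Bernstein functions, and our reference for them is \cite{SSV}. On the positive axis $f(t)$ is non-decreasing and $f(t)/t$ is non-increasing. If $\re z\ge0$, all terms of \eqref{eq:rep} lie in one closed quadrant of the right half-plane, and $|z+s|\le|z|+s\le\sqrt2|z+s|$. Hence
\begin{equation}\label{eq:size}
\re f(z)\ge0,\qquad 2^{-1/2}f(|z|)\le|f(z)|\le2^{1/2}f(|z|),\qquad\re z\ge0.
\end{equation}

The members of $\M$ are also precisely the functions
\begin{equation*}
f(z)=c\exp\int_0^\infty\Big(\frac1{1+s}-\frac1{z+s}\Big)\eta(s)\,ds,\quad c>0,\quad0\le\eta\le1,
\end{equation*}
and $1/f(1/z)$ belongs to $\M$ together with $f$ \cite[Chapters 6 and 7]{SSV}. Throughout the paper we put
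\begin{equation*}
g(t)=|f(it)|,\quad t\ge0.
\end{equation*}
Since $2\re(it+s)^{-1}=2s/(t^2+s^2)$, the substitution $r=s^2$ gives
\begin{equation*}
g(t)^2=g(1)^2\exp\int_0^\infty\Big(\frac1{1+r}-\frac1{t^2+r}\Big)\eta(\sqrt r)\,dr.
\end{equation*}
Thus $g(t)^2=h(t^2)$ with $h\in\M$, a correspondence familiar from Wiener--Hopf theory \cite{Kwa}. Let $a',b',\rho'$ represent $h$ as in \eqref{eq:rep}. For any closed densely defined operator $A$, the spectral theorem yields
\begin{equation}\label{eq:energy}
\|g(|A|)x\|^2=a'\|x\|^2+b'\|Ax\|^2+\int\langle A^*A(A^*A+s)^{-1}x,x\rangle\,d\rho'(s)
\end{equation}
for $x\in\dom A$, and $\dom A$ is a core for $g(|A|)$. We will use the self-adjoint L\"owner--Heinz inequality in the following well known form, see \cite{Ameur}.

\begin{lemma}\label{lem:selfadj}
Let $A$ and $B$ be closed and densely defined, and let $T$ be a contraction such that $T\dom A\subset\dom B$ and $\|BTx\|\le\|Ax\|$ on $\dom A$. Then $\|g(|B|)Tx\|\le\|g(|A|)x\|$ for $x\in\dom A$.
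\end{lemma}
\begin{proof}
By the spectral theorem,
\begin{equation*}
\langle A^*A(A^*A+s)^{-1}x,x\rangle=\min_{y\in\dom A}\big(\|x-y\|^2+s^{-1}\|Ay\|^2\big).
\end{equation*}
Therefore no term of \eqref{eq:energy} increases when $A$ and $x$ are replaced by $B$ and $Tx$.
\end{proof}

For maximal accretive $A$, the operator $f(A)$ is the closure of
\begin{equation}\label{eq:fA}
x\mapsto ax+bAx+\int A(A+s)^{-1}x\,d\rho(s),\quad x\in\dom A.
\end{equation}
It is maximal accretive, $-f(A)$ being the generator of a subordinate semigroup \cite[Chapter 13]{SSV}, and $f(A)^*=f(A^*)$. For strictly accretive $A$ the definition agrees with the Riesz--Dunford calculus. The operators
\begin{equation*}
A_\varepsilon=\varepsilon+A(1+\varepsilon A)^{-1},\quad\varepsilon>0,
\end{equation*}
are strictly accretive, and $(A_\varepsilon)^*=(A^*)_\varepsilon$.

\begin{lemma}\label{lem:approx}
Let $A$ be maximal accretive and $x\in\dom A$. Then, as $\varepsilon\to0$, we have $f(A_\varepsilon)x\to f(A)x$ and $\|g(|A_\varepsilon|)x\|\to\|g(|A|)x\|$.
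\end{lemma}
\begin{proof}
We have $A_\varepsilon y\to Ay$ for all $y\in\dom A$. By the resolvent identity and \eqref{eq:res}, $(A_\varepsilon+s)^{-1}\to(A+s)^{-1}$ strongly. The integrand of \eqref{eq:fA} for $A_\varepsilon$ has norm at most $\min(\|x\|,\|A_\varepsilon x\|/s)$, so the first claim follows by dominated convergence.

The self-adjoint operators $\left(\begin{smallmatrix}0&A_\varepsilon^*\\A_\varepsilon&0\end{smallmatrix}\right)$ converge to $\left(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right)$ on the domain of the latter, hence in the strong resolvent sense. Consequently $(A_\varepsilon^*A_\varepsilon+s)^{-1}\to(A^*A+s)^{-1}$ strongly. The integrand of \eqref{eq:energy} for $A_\varepsilon$ is at most $\min(\|x\|^2,\|A_\varepsilon x\|^2/s)$, and dominated convergence applies again.
\end{proof}

\section{The angle between the Hardy spaces}\label{sec:angle}

Let $L^2=L^2(i\R,|dz|/2\pi)$. Denote by $H^2_+$ and $H^2_-$ the Hardy spaces of the right and left half-planes, and by $P_\pm$ the projections of the orthogonal decomposition $L^2=H^2_+\oplus H^2_-$. The same symbols are used for functions with values in a Hilbert space. The functions $k_\lambda(z)=(\lambda-z)^{-1}$, $\lambda\in\C_+$, satisfy
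\begin{equation}\label{eq:kernel}
\langle u,k_\lambda\rangle=u(-\bar\lambda),\quad u\in H^2_-.
\end{equation}
Their linear span $\mathcal R_-$ is therefore dense in $H^2_-$. We let $\mathcal R_+=\{u(-z):u\in\mathcal R_-\}$.

For $f\in\M$ define $K(f)\in[1,\infty]$ as the least constant such that
\begin{equation}\label{eq:K}
\|fP_-u\|\le K(f)\|fu\|\quad\text{whenever }u,\,fu\in L^2.
\end{equation}
Expansion in an orthonormal basis shows that \eqref{eq:K} then holds for vector-valued $u$ as well. When it is finite, $K(f)$ is the reciprocal of the sine of the angle between $\mathcal R_-$ and $\mathcal R_+$ in the norm $\|fu\|$, the angle studied in \cite{HS}.

By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, $K(f)<\infty$ if and only if $w(t)=|f(it)|^2$ is an $A_2$ weight:
\begin{equation}\label{eq:A2}
\sup_I\Big(\frac1{|I|}\int_Iw\,dt\Big)\Big(\frac1{|I|}\int_I\frac{dt}{w}\Big)<\infty,
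\end{equation}
where $I$ runs over the bounded intervals of $\R$. For any such weight, both $w$ and $1/w$ are integrable against $dt/(1+t^2)$.

We connect $K(f)$ with operators through the standard functional model \cite{NF}. For a strictly accretive $A$ on $\mathcal H$, set
\begin{equation*}
(Vx)(z)=\Delta(A-z)^{-1}x,\quad\Delta=(A+A^*)^{1/2},\quad x\in\mathcal H.
\end{equation*}

\begin{lemma}\label{lem:model}
The map $V$ is an isometry of $\mathcal H$ into the $\mathcal H$-valued space $H^2_-$. If $\varphi$ is one of the functions $f$, $1/f$, and if $\varphi/(1+z)\in L^2$, then $\varphi Vx\in L^2$ and
\begin{equation}\label{eq:intertwine}
P_-(\varphi Vx)=V\varphi(A)x,\quad x\in\mathcal H.
\end{equation}
\end{lemma}
\begin{proof}
For $\re z\le0$ we have $(Vx)(z)=\int_0^\infty e^{sz}\Delta e^{-sA}x\,ds$. Moreover
\begin{equation*}
\|\Delta e^{-sA}x\|^2=-\frac{d}{ds}\|e^{-sA}x\|^2,
\end{equation*}
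and $e^{-sA}$ decays exponentially. The first statement follows by Plancherel's theorem.

Consider next a bounded holomorphic function $\varphi$ on $\C_+$. The difference
\begin{equation*}
\varphi Vx-V\varphi(A)x=\Delta\,(\varphi(z)-\varphi(A))(A-z)^{-1}x
\end{equation*}
extends holomorphically across the spectrum of $A$, and it is $O((1+|z|)^{-1})$ in $\C_+$. It thus belongs to $H^2_+$, which proves \eqref{eq:intertwine} for such $\varphi$. If $\varphi=f^{\pm1}$, then $\re\varphi\ge0$, so $\varphi_\delta=\varphi/(1+\delta\varphi)$ is bounded and $|\varphi_\delta|\le|\varphi|$ for $\delta>0$. As $\delta\to0$, we have $\varphi_\delta(A)\to\varphi(A)$ in norm, and $\varphi_\delta Vx\to\varphi Vx$ in $L^2$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:upper}
If $K(f)<\infty$ and $A$ is strictly accretive, then
\begin{equation*}
|\langle f(A)y,x\rangle|\le K(f)\|f(A)x\|\,\|y\|,\quad x,y\in\mathcal H.
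\end{equation*}
\end{lemma}
\begin{proof}
Since $w$ is an $A_2$ weight, Lemma \ref{lem:model} applies to both $f$ and $1/f$. Put $u=f^{-1}Vf(A)x$. Then $u$ and $fu$ belong to $L^2$, and $P_-u=Vx$. By \eqref{eq:K},
\begin{equation*}
\|fVx\|\le K(f)\|Vf(A)x\|=K(f)\|f(A)x\|.
\end{equation*}
On the other hand,
\begin{equation*}
|\langle f(A)y,x\rangle|=|\langle P_-(fVy),Vx\rangle|=|\langle Vy,\bar fVx\rangle|\le\|y\|\,\|fVx\|.\qedhere
\end{equation*}
\end{proof}

The next lemma shows that nothing was lost in this estimate.

\begin{lemma}\label{lem:lower}
Suppose that $\|f(A^*)x\|\le M\|f(A)x\|$ for all accretive matrices $A$ and all vectors $x$. Then $K(f)\le M$.
\end{lemma}
\begin{proof}
Define a linear map $F$ on $\mathcal R_-$ by $Fk_\lambda=f(\lambda)k_\lambda$. Any two elements $u,v\in\mathcal R_-$ lie in the span of finitely many $k_{\lambda_j}$. On this span, with the inner product of $L^2$, define $A$ by $Ak_{\lambda_j}=\lambda_jk_{\lambda_j}$. Since $\langle k_\lambda,k_\mu\rangle=(\lambda+\bar\mu)^{-1}$, for $x=\sum c_jk_{\lambda_j}$ we find
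\begin{equation*}
2\re\langle Ax,x\rangle=\Big|\sum c_j\Big|^2\ge0.
\end{equation*}
So $A$ is accretive, $f(A)$ is a restriction of $F$, and the hypothesis gives
\begin{equation*}
|\langle u,Fv\rangle|\le M\|Fu\|\,\|v\|,\quad u,v\in\mathcal R_-.
\end{equation*}

Fix $u$. There is then $q\in H^2_-$ with $\|q\|\le M\|Fu\|$ and $\langle q,v\rangle=\langle u,Fv\rangle$ for all $v\in\mathcal R_-$. Taking $v=k_\lambda$ and using \eqref{eq:kernel}, we see that $q(z)=f(-z)u(z)$ in the left half-plane. As $|f(-z)|=|f(z)|$ on $i\R$, this means that
\begin{equation}\label{eq:fu}
\|fu\|\le M\|Fu\|,\quad u\in\mathcal R_-.
\end{equation}
Replacing $z$ by $-z$ in the formula for $q$, we also learn that $f\mathcal R_+\subset H^2_+$. In particular $f/(1+z)\in L^2$. Lemma \ref{lem:model}, applied to the scalar operators $A=\lambda$, now shows that $Fu=P_-(fu)$.

Let $r=u+u_+$ with $u\in\mathcal R_-$ and $u_+\in\mathcal R_+$. Then $P_-(fr)=Fu$, and \eqref{eq:fu} gives
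\begin{equation*}
\|fP_-r\|\le M\|P_-(fr)\|\le M\|fr\|.
\end{equation*}
Such $r$ are dense in $L^2(i\R,(1+|f|^2)|dz|)$. Indeed, if $\psi$ is orthogonal to them in this space, then $\bar\psi(1+|f|^2)$ is integrable against $|dz|/(1+|z|)$ and its Cauchy transform vanishes off $i\R$, whence $\psi=0$. The continuity of $P_-$ on $L^2$ and Fatou's lemma extend the last inequality to all $r$ with $r,fr\in L^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\in\M$. If $K(f)<\infty$, then every maximal accretive operator $A$ satisfies $\dom f(A)=\dom f(A^*)$ and
\begin{equation*}
\|f(A^*)x\|\le K(f)\|f(A)x\|,\quad x\in\dom f(A).
\end{equation*}
Whether or not $K(f)$ is finite, no smaller constant is valid for all accretive matrices.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:upper} to $A_\varepsilon$ and let $\varepsilon\to0$. By Lemma \ref{lem:approx},
\begin{equation*}
|\langle f(A)y,x\rangle|\le K(f)\|f(A)x\|\,\|y\|
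\end{equation*}
for $x,y\in\dom A$. As $\dom A$ is a core, the same is true for $x,y\in\dom f(A)$. Thus every $x\in\dom f(A)$ lies in the domain of $f(A)^*=f(A^*)$ and satisfies the stated bound. Exchanging $A$ and $A^*$ gives equality of the domains. The last assertion is Lemma \ref{lem:lower}.
\end{proof}

\begin{corollary}\label{cor:power}
For $0\le\theta<1/2$ and every maximal accretive operator $A$,
\begin{equation*}
\|A^{*\theta}x\|\le\frac1{\cos\pi\theta}\|A^\theta x\|,\quad x\in\dom A^\theta,
\end{equation*}
and the constant is best possible.
\end{corollary}
\begin{proof}
The norm of the Riesz projection for the weight $|t|^{2\theta}$ is classical \cite{GK}; we recall the computation. By Mellin inversion, a function $u\in C_c^\infty(\R\setminus\{0\})$ can be written as
\begin{equation*}
u(t)=\int_\R\big(c_0(y)+c_1(y)\sgn t\big)|t|^{-p}\,dy,\quad p=\tfrac12+\theta+iy.
\end{equation*}
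Its weighted norm is a fixed multiple of the norm of $(c_0,c_1)$ in $L^2(\R;\C^2)$. With $m=\tan(\pi p/2)$, the Hilbert transform sends $|t|^{-p}$ to $m\,|t|^{-p}\sgn t$, and $|t|^{-p}\sgn t$ to $-m^{-1}|t|^{-p}$. The two Riesz projections therefore multiply $(c_0,c_1)$ by the rank one matrices
\begin{equation*}
\frac12\begin{pmatrix}1&\mp i/m\\ \pm im&1\end{pmatrix},
\end{equation*}
whose norm is $(|m|+|m|^{-1})/2$. Since
\begin{equation*}
|m|^2=\frac{\cosh\pi y+\sin\pi\theta}{\cosh\pi y-\sin\pi\theta},
\end{equation*}
this norm is largest at $y=0$, where it equals $1/\cos\pi\theta$.
\end{proof}

\begin{remark}\rm
The constant in \eqref{eq:kato} is the maximum of $|m|$. Kato's bound is thus the weighted norm of the Hilbert transform, while the best bound is that of the Riesz projection. Their ratio tends to $2$ as $\theta\to1/2$.
\end{remark}

\section{Bounds at the critical exponent}\label{sec:critical}

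The examples of this section combine a Toeplitz matrix with a lacunary diagonal matrix. This idea is due to McIntosh \cite{McI}, see also \cite[Section 3]{Aus}. We use it in a form which allows the norms to be computed exactly in the limit. Write
\begin{equation*}
\psi(t)=f(t)/\sqrt t,\quad t>0.
\end{equation*}

Let $C$ be a lower triangular $n\times n$ matrix with ones on the diagonal. For $\Lambda>1$ let $G_\Lambda$ be the Hermitian matrix whose entries for $j\ge k$ are $C_{jk}\Lambda^{-(j-k)/2}$. For $t>0$ put
\begin{equation*}
S=\diag(t,\Lambda t,\dots,\Lambda^{n-1}t),\qquad C_\Lambda=S^{1/2}G_\Lambda S^{-1/2}.
\end{equation*}
The entries of $C_\Lambda$ are $C_{jk}$ for $j\ge k$, and $\overline{C_{kj}}\Lambda^{j-k}$ for $j<k$. Hence $G_\Lambda$ and $C_\Lambda$ do not depend on $t$, and
\begin{equation}\label{eq:limits}
G_\Lambda\to I,\quad C_\Lambda\to C,\quad\Lambda\to\infty.
\end{equation}

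\begin{lemma}\label{lem:graded}
Suppose that the numerical range of $C$ lies in $\Sigma_\alpha$. There is $\Lambda_0$, depending only on $C$ and $\alpha$, with the following property. For $\Lambda\ge\Lambda_0$ and $t>0$, the matrix $G_\Lambda$ is positive definite with $\|G_\Lambda\|\le2$, the numerical range of $A=G_\Lambda^{1/2}SG_\Lambda^{-1/2}$ lies in $\Sigma_\alpha$, and
\begin{equation}\label{eq:graded}
\|\psi(S)C_\Lambda\psi(S)^{-1}\|\le\|G_\Lambda\|\,\|f(A^*)f(A)^{-1}\|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:limits}, for large $\Lambda$ the matrix $G=G_\Lambda$ has the stated properties and the numerical range of $C_\Lambda^*$ lies in the open set $\Sigma_\alpha$. The congruence
\begin{equation*}
G^{1/2}AG^{1/2}=GS=S^{1/2}C_\Lambda^*S^{1/2}
\end{equation*}
transfers the latter property to $A$. Finally,
\begin{equation*}
G^{1/2}f(A^*)f(A)^{-1}G^{1/2}=f(S)Gf(S)^{-1}=\psi(S)C_\Lambda\psi(S)^{-1}.\qedhere
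\end{equation*}
\end{proof}

We will take $C=\varphi(N)$, where $N$ is the $n\times n$ lower shift and $\varphi$ is holomorphic in the unit disk with $\varphi(0)=1$. For $r<1$,
\begin{equation*}
\langle\varphi(rN)x,x\rangle=\frac1{2\pi}\int_0^{2\pi}\varphi(re^{i\sigma})\Big|\sum_jx_je^{ij\sigma}\Big|^2d\sigma.
\end{equation*}
So the numerical range of $\varphi(N)$ is contained in the closed convex hull of the range of $\varphi$.

\begin{theorem}\label{thm:index}
Let $f\in\M$ and $0<\alpha\le\pi/2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K(f)<\infty$.
\item[(b)] There is $M$ such that $\|f(A^*)f(A)^{-1}\|\le M$ for all matrices $A$ with numerical range in $\Sigma_\alpha$.
\item[(c)] There are $c>0$ and $0\le\theta<1/2$ such that $f(s)\le c(s/t)^\theta f(t)$ for $s\ge t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} shows that (a) implies (b).

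Assume (b). Fix $0<\tau<2\alpha/\pi$ and let $C=(I-N)^{-\tau}$. The values of $(1-z)^{-\tau}$ in the disk lie in the closed convex set
\begin{equation*}
\{\zeta:|\arg\zeta|\le\pi\tau/2,\ \re\zeta\ge2^{-\tau}\cos(\pi\tau/2)\}\subset\Sigma_\alpha.
\end{equation*}
Hence Lemma \ref{lem:graded} applies for every $n$, and gives
\begin{equation}\label{eq:2M}
\|\psi(S)C_\Lambda\psi(S)^{-1}\|\le2M,\quad t>0,\quad\Lambda\ge\Lambda_0(n).
\end{equation}
For $n=2$ the lower left entry of this matrix is $\tau\psi(\Lambda t)/\psi(t)$. Since $f(t)/t$ is non-increasing, we also have $\psi(\Lambda t)\le\Lambda^{1/2}\psi(t)$ for all $\Lambda\ge1$. Together these bounds give a constant $c_1\ge1$ such that
\begin{equation}\label{eq:almost}
\psi(s)\le c_1\psi(t),\quad s\ge t>0.
\end{equation}

The Taylor coefficients of $(1-z)^{-\tau}$ are positive and have an infinite sum. Testing $C$ on the vector $(1,\dots,1)$ therefore shows that $\|C\|\to\infty$ as $n\to\infty$. Fix $n\ge2$ and then $\Lambda\ge\Lambda_0(n)$ so that $\|C_\Lambda\|>4Mc_1^2$, and put $L=\Lambda^{n-1}$.

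Suppose that $\psi(Lt)\ge\psi(t)/2$ for some $t$. By \eqref{eq:almost}, all diagonal entries of $\psi(S)$ would lie between $\psi(t)/(2c_1)$ and $c_1\psi(t)$. Then \eqref{eq:2M} would give $\|C_\Lambda\|\le4Mc_1^2$, a contradiction. Thus $\psi(Lt)<\psi(t)/2$ for all $t>0$. Iterating, and using \eqref{eq:almost} once more,
\begin{equation*}
\psi(s)\le2c_1(s/t)^{-\delta}\psi(t),\quad s\ge t,\quad\delta=\log2/\log L.
\end{equation*}
This is (c) with $\theta=\max(0,1/2-\delta)$.

Assume (c). Let $I$ be a bounded interval and $R=\sup_I|t|$. By \eqref{eq:size}, on $I$ we have
\begin{equation*}
w(t)\le2f(R)^2,\qquad w(t)^{-1}\le2c^2f(R)^{-2}(R/|t|)^{2\theta}.
\end{equation*}
The mean of $(R/|t|)^{2\theta}$ over $I$ is at most $2$ if $|I|\le R/2$, and at most $4/(1-2\theta)$ otherwise. So \eqref{eq:A2} holds, and with it (a).
\end{proof}

\begin{corollary}\label{cor:domain}
Let $f\in\M$ and $0<\alpha\le\pi/2$. The equality $\dom f(A)=\dom f(A^*)$ holds for all maximal accretive $A$ with numerical range in $\overline{\Sigma_\alpha}$ if and only if there are $c>0$ and $0\le\theta<1/2$ such that
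\begin{equation}\label{eq:growth}
f(s)\le c(s/t)^\theta f(t),\quad s\ge t\ge1.
\end{equation}
\end{corollary}
\begin{proof}
The function $f_1=1+f\in\M$ is comparable to $1$ on $(0,1]$ and to $f$ on $[1,\infty)$. Hence \eqref{eq:growth} is condition (c) for $f_1$. Also $f_1(A)=1+f(A)$. If \eqref{eq:growth} holds, Theorems \ref{thm:index} and \ref{thm:main} give equality of the domains.

If it fails, there are matrices $A_j$ with numerical ranges in $\Sigma_\alpha$ such that $\|f_1(A_j^*)f_1(A_j)^{-1}\|\to\infty$. Their orthogonal sum $A$ is maximal accretive, with numerical range in $\overline{\Sigma_\alpha}$. If $\dom f(A)$ were contained in $\dom f(A^*)$, the closed graph theorem would make $f_1(A^*)f_1(A)^{-1}$ bounded, which it is not.
\end{proof}

\begin{remark}\rm
The function $f(z)=\int_0^{1/2}z^\theta\,d\theta=(\sqrt z-1)/\log z$ belongs to $\M$ and violates \eqref{eq:growth}. So Kato's theorem fails for $f$ in every sector, although $f$ grows more slowly than the square root and is a superposition of powers for which the theorem holds.
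\end{remark}

For the square root we need the triangular matrix
\begin{equation*}
M_n=(I+N)(I-N)^{-1},
\end{equation*}
which has ones on the diagonal and twos below it. The following estimate and its proof come from the work of Davies and Simon on resolvent bounds \cite{DS}.

\begin{lemma}\label{lem:DS}
We have $\|M_n\|=\cot(\pi/4n)$. Every accretive $n\times n$ matrix $X$ of spectral radius at most $1$ satisfies $\|X\|\le\|M_n\|$.
\end{lemma}
\begin{proof}
Let $\delta=\pi/4n$ and $v_j=\cos((2j-1)\delta)$, $1\le j\le n$. From $\sum_{k\le j}v_k=\sin(2j\delta)/(2\sin\delta)$ we obtain
\begin{equation*}
(M_nv)_j=\frac{\sin(2j\delta)+\sin((2j-2)\delta)}{2\sin\delta}=\cot\delta\,\sin((2j-1)\delta)=v_{n+1-j}\cot\delta.
\end{equation*}
Reversing the order of the rows of $M_n$ produces a symmetric matrix with non-negative entries. It has the positive eigenvector $v$ with eigenvalue $\cot\delta$, so its norm is $\cot\delta$.

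In a suitable orthonormal basis $X$ is lower triangular, with $|X_{jj}|\le1$. Since $X+X^*\ge0$, we have $|X_{jk}|^2\le4\re X_{jj}\re X_{kk}\le4$ for $j>k$. The moduli of the entries of $X$ are thus dominated by the entries of $M_n$.
\end{proof}

\begin{theorem}\label{thm:cot}
Every accretive $n\times n$ matrix $A$ satisfies
\begin{equation*}
\|A^{*1/2}x\|\le\cot\frac{\pi}{4n}\,\|A^{1/2}x\|,\quad x\in\C^n,
\end{equation*}
and the constant is best possible for every $n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:approx} we may assume that $A$ is strictly accretive. Then so is $R=A^{1/2}$, by \eqref{eq:fA}. The matrix $X=R^*R^{-1}$ is accretive, because
\begin{equation*}
X+X^*=(R^{-1})^*(A^*+A)R^{-1}\ge0.
\end{equation*}
If $\mu$ is an eigenvalue of $X$, then $R^*y=\mu Ry$ for some $y\ne0$. Hence $\overline{\langle Ry,y\rangle}=\mu\langle Ry,y\rangle$, and $|\mu|=1$ since $\langle Ry,y\rangle\ne0$. Lemma \ref{lem:DS} gives $\|X\|\le\cot(\pi/4n)$, which is the inequality.

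For $0<r<1$ the matrix $C=(I+rN)(I-rN)^{-1}$ has its numerical range in $\Sigma_{\pi/2}$. Apply Lemma \ref{lem:graded} with $f(z)=\sqrt z$, so that $\psi=1$, and let $\Lambda\to\infty$ in \eqref{eq:graded}. By \eqref{eq:limits}, any constant valid in dimension $n$ is at least $\|C\|$. It remains to note that $C\to M_n$ as $r\to1$.
\end{proof}

\section{The L\"owner--Heinz inequality}\label{sec:heinz}

When $K(f)=\infty$, the function $fVx$ of Section \ref{sec:angle} need not be square integrable. The even part of $Vx$ decays faster, and it can be multiplied by any $f\in\M$. For strictly accretive $A$, put
\begin{equation*}
(Ex)(z)=(Vx)(z)+(Vx)(-z)=2\Delta A(A^2-z^2)^{-1}x.
\end{equation*}
The two summands lie in $H^2_-$ and $H^2_+$ respectively. The same is true of the two terms in the identity
\begin{equation*}
z(Ex)(z)=(VAx)(z)-(VAx)(-z).
\end{equation*}
As $V$ is an isometry, we conclude that
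\begin{equation}\label{eq:E}
\|Ex\|^2=2\|x\|^2,\qquad\|zEx\|^2=2\|Ax\|^2.
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $f\in\M$ and $g(t)=|f(it)|$. For every maximal accretive $A$ we have $\dom f(A)=\dom g(|A|)$, and on this domain
\begin{equation}\label{eq:modulus}
2^{-1/2}\|g(|A|)x\|\le\|f(A)x\|\le2^{1/2}\|g(|A|)x\|.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $A$ is strictly accretive. The function
\begin{equation*}
fEx-Vf(A)x=\Delta\,(f(z)-f(A))(A-z)^{-1}x+f(z)\Delta(A+z)^{-1}x
\end{equation*}
is holomorphic in $\C_+$ and bounded on its bounded subsets. At infinity $f(z)=O(|z|)$ and $Ex=O(|z|^{-2})$, so the left side is $O(|z|^{-1})$. Hence the function belongs to $H^2_+$. That is, $Vf(A)x=P_-(fEx)$, and therefore $\|f(A)x\|\le\|fEx\|$.

By \eqref{eq:E}, Lemma \ref{lem:selfadj} applies with $T=E/\sqrt2$ and with $B$ the operator of multiplication by $z$ on $L^2$. Here $g(|B|)$ is multiplication by $|f|$. Thus $\|fEx\|\le\sqrt2\|g(|A|)x\|$, which proves the upper bound.

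Now apply the upper bound to the operator $(A^*)^{-1}$, whose modulus is $|A|^{-1}$, and to the function $1/f(1/z)\in\M$. The result is
\begin{equation*}
\|f(A^*)^{-1}g(|A|)\|\le\sqrt2.
\end{equation*}
Taking adjoints gives the lower bound.

For general $A$, Lemma \ref{lem:approx} yields \eqref{eq:modulus} on $\dom A$. This is a core for both of the closed operators $f(A)$ and $g(|A|)$, and the lemma follows.
\end{proof}

Both constants in \eqref{eq:modulus} are attained for $A=1$, the left one by $f(z)=z/(1+z)$ and the right one by $f(z)=1+z$. Their quotient $2$ is optimal as well.

\begin{theorem}\label{thm:lowner}
Let $A$ and $B$ be maximal accretive operators in Hilbert spaces $\mathcal H$ and $\mathcal K$. Let $T:\mathcal H\to\mathcal K$ be a contraction such that $T\dom A\subset\dom B$ and $\|BTx\|\le\|Ax\|$ on $\dom A$. Then for every $f\in\M$ we have $T\dom f(A)\subset\dom f(B)$ and
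\begin{equation*}
\|f(B)Tx\|\le2\|f(A)x\|,\quad x\in\dom f(A).
\end{equation*}
The constant $2$ cannot be lowered, even when $T=I$.
\end{theorem}
\begin{proof}
For $x\in\dom A$, Lemmas \ref{lem:modulus} and \ref{lem:selfadj} give
\begin{equation*}
\|f(B)Tx\|\le\sqrt2\|g(|B|)Tx\|\le\sqrt2\|g(|A|)x\|\le2\|f(A)x\|.
\end{equation*}
Since $\dom A$ is a core for $f(A)$ and $f(B)$ is closed, this extends to $\dom f(A)$.

To prove optimality, let $\mathcal H$ be the Hardy space $H^2$ of the strip $|\im\zeta|<\pi/2$. For $|\sigma|\le\pi/2$ and $x,y\in\mathcal H$, the Paley--Wiener theorem gives
\begin{equation*}
I_\sigma(x,y):=\int_\R x(t+i\sigma)\overline{y(t+i\sigma)}\,dt=\int_\R e^{-2\sigma\omega}\hat x(\omega)\overline{\hat y(\omega)}\,d\omega.
\end{equation*}
We use the inner product $\frac12(I_{\pi/2}+I_{-\pi/2})$, so that the Fourier transform identifies $\mathcal H$ with $L^2(\R,\cosh\pi\omega\,d\omega)$. Define $U$ by
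\begin{equation*}
\langle Ux,y\rangle=I_0(x,y)+\tfrac i2\big(I_{\pi/2}(x,y)-I_{-\pi/2}(x,y)\big).
\end{equation*}
It is unitary, being the Fourier multiplier with the unimodular symbol
\begin{equation*}
(1-i\sinh\pi\omega)/\cosh\pi\omega.
\end{equation*}

Let $A$ be multiplication by $e^\zeta$ on its natural domain. Let $\mathcal E$ be the space of holomorphic functions in the strip that are $O(e^{-k|\zeta|})$ for every $k$. It is dense in $\mathcal H$, since it contains the real translates of $e^{-\zeta^2}$. As $\re e^\zeta>0$ in the strip, $A$ is maximal accretive and $(1+A)\mathcal E=\mathcal E$. Hence $\mathcal E$ is a core for $A$. By \eqref{eq:fA}, $A^{1/2}$ acts on $\mathcal E$ as multiplication by $e^{\zeta/2}$.

For $x,y\in\mathcal E$ we have $I_\sigma(e^{-\theta\zeta}x,e^{\theta\zeta}y)=e^{-2i\theta\sigma}I_\sigma(x,y)$. The choices $\theta=1$ and $\theta=1/2$ lead to
\begin{equation}\label{eq:twist}
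\langle Ue^{-\zeta}x,Ay\rangle=\langle U^*x,y\rangle,\qquad
\langle Ue^{-\zeta/2}x,A^{1/2}y\rangle=\langle x,y\rangle+I_0(x,y).
\end{equation}
The first identity says that $\langle Ux,Ay\rangle=\langle U^*Ax,y\rangle$ on $\mathcal E$, and therefore on $\dom A$. So $B=U^*A^*U$ is a maximal accretive operator with $\dom A\subset\dom B$ and $\|Bx\|=\|Ax\|$ on $\dom A$.

Take $x=y=e^{-\delta\zeta^2}$ with $\delta>0$, for which $I_0(x,x)=e^{-\delta\pi^2/2}\|x\|^2$. Put $v=e^{-\zeta/2}x$, so that $A^{1/2}v=x$. The second identity in \eqref{eq:twist} gives
\begin{equation*}
\|B^{1/2}v\|=\|A^{*1/2}Uv\|\ge\frac{\langle Uv,A^{1/2}x\rangle}{\|x\|}=\big(1+e^{-\delta\pi^2/2}\big)\|A^{1/2}v\|.
\end{equation*}
Letting $\delta\to0$ completes the proof.
\end{proof}

Up to bounded invertible factors, no other holomorphic functions satisfy an inequality of this kind. This is the counterpart, for accretive operators, of the converse part of L\"owner's theorem.

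\begin{corollary}
Let $\varphi\not\equiv0$ be holomorphic in $\C_+$. There is a constant $M$ such that $\|\varphi(B)Tx\|\le M\|\varphi(A)x\|$, for all strictly accretive $A$, $B$ and all $T$ as in Theorem \ref{thm:lowner}, if and only if $\varphi=uf$, where $f\in\M$ and both $u$ and $1/u$ are bounded and holomorphic in $\C_+$.
\end{corollary}
\begin{proof}
If $\varphi=uf$, then Theorem \ref{thm:lowner} and von Neumann's inequality for the half-plane give $M=2\|u\|_\infty\|1/u\|_\infty$.

Conversely, the scalar choices $A=z$, $B=\zeta$ and $T=\min(1,|z/\zeta|)$ show that
\begin{equation*}
|\varphi(\zeta)|\le M\max(1,|\zeta/z|)\,|\varphi(z)|,\quad z,\zeta\in\C_+.
\end{equation*}
Hence $\varphi$ has no zeros, and $|\varphi(z)|$ is comparable to $|\varphi(|z|)|$. The function
\begin{equation*}
p(t)=\inf_{r>0}(1+t/r)|\varphi(r)|,\quad t>0,
\end{equation*}
is concave and non-decreasing, and $M^{-1}|\varphi(t)|\le p(t)\le2|\varphi(t)|$. Like every positive concave function on $(0,\infty)$, it has the form $p(t)=a+bt+\int\min(t,s)\,d\mu(s)$ with $a,b\ge0$ and $\mu=-p''\ge0$. Replacing $\min(t,s)$ by $ts/(t+s)$ produces $f\in\M$ with $p/2\le f\le p$. By \eqref{eq:size}, $|\varphi/f|$ is bounded above and below in $\C_+$.
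\end{proof}

We end by noting what is not determined here. By Theorem \ref{thm:index}, the best constant for operators with numerical range in a sector $\Sigma_\alpha$, $\alpha<\pi/2$, is finite exactly when $K(f)$ is. Our methods do not give its value.

\end{document}
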